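# Exact growth theorems for the Segal–Bargmann transform on compact groups and symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall and Lewkeeratiyutkul characterized the Segal–Bargmann transforms of smooth functions on a compact Lie group by an infinite family of pointwise bounds. We determine exactly which functions satisfy each individual bound. The result holds on every compact symmetric space, for all mixed Lebesgue norms and all exponentially moderate weights. We deduce all inclusions, with endpoints, between the polynomial growth classes and the Sobolev, Hölder and Besov spaces. We also prove asymptotically exact phase space bounds on every compact symmetric space, solving a problem of Hall.

## 1. Introduction

### Previous results

Let $L$ be a compact connected Lie group of dimension $d$ with a bi-invariant metric. Let $C_tf$ be the holomorphic extension of $e^{t\Delta/2}f$ to $L_{\mathbb C}$. Hall and Lewkeeratiyutkul [HL] proved that a holomorphic function $F$ lies in $C_t(C^\infty(L))$ if and only if, for **every** $s$,

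$$|F(xe^{iY})|^2\le A_s\,\Phi(Y)e^{|Y|^2/t}(1+|Y|)^{-2s}.\tag{1}$$

The function $\Phi$ is recalled below. At a fixed order their necessary and sufficient conditions differ: $f\in H^{2n}$ implies (1) with $s=2n$, while (1) with $s>2n+d/2$ implies $f\in H^{2n}$.

Thangavelu [T1] extended the characterization of smooth functions to compact symmetric spaces and proved the conjecture of [HL] on distributions. These criteria also allow polynomial losses, so they do not identify the functions satisfying (1) for a given $s$. In [T2] he treated fractional Sobolev spaces on groups, and left open whether their images are weighted Bergman spaces.

The proof in [HL] rests on Hall's phase space bounds for groups [H1]. Hall asked for such bounds on compact symmetric spaces [H2, Open Problem 6]; see also [HL, §5.4]. Hall and Stenzel [HS] took a first step. I know of no previous solution in general.

### Setting

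Let $X=U/K$, where $U$ is a compact connected Lie group, $\theta$ is an involutive automorphism, and $(U^\theta)_0\subset K\subset U^\theta$. The metric comes from an inner product on $\mathfrak u=\mathfrak k\oplus\mathfrak q$ invariant under $\operatorname{Ad}U$ and $\theta$. Invariant measures on $U$ and $X$ have mass one, except that $d\mathrm{vol}$ denotes Riemannian measure.

Put $\mathfrak p=i\mathfrak q$. Choose a maximal abelian subspace $\mathfrak a\subset\mathfrak p$, identified with its dual. Let $\Sigma^+$ be the positive restricted roots, $m_\alpha$ their multiplicities, $\rho=\frac12\sum m_\alpha\alpha$, and $\mathfrak a_+$ the closed positive chamber. Write $d=\dim X$ and $r=\dim\mathfrak a$, so that $\sum m_\alpha=d-r$.

Every point of $X_{\mathbb C}=U_{\mathbb C}/K_{\mathbb C}$ has the form $ue^Yo$, where $o$ is the base point, $u\in U$ and $Y\in\mathfrak a_+$. Set

$$\Phi(Y)=\prod_{\alpha\in\Sigma^+}\Big(\frac{2\alpha(Y)}{\sinh 2\alpha(Y)}\Big)^{m_\alpha/2},\qquad \Omega_t(Y)=\Phi(Y)e^{|Y|^2/t}.$$

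Functions on $\mathfrak a_+$ are extended to $\mathfrak p$ by $K$-invariance. For $L=(L\times L)/L$, the restricted roots are half the roots of $L$ and have multiplicity two. Thus $\Phi$ is the function in (1).

We have $L^2(X)=\bigoplus_{\lambda\in\Lambda^+}\mathcal H_\lambda$, where $\Lambda^+\subset\mathfrak a_+$ is the set of highest weights of the irreducible spherical representations $(\pi_\lambda,V_\lambda)$. On $\mathcal H_\lambda$, the operator $-\Delta$ equals $E_\lambda=\langle\lambda,\lambda+2\rho\rangle$.

Every holomorphic function on $X_{\mathbb C}$ has a unique locally uniformly convergent expansion [La]

$$F=\sum_\lambda e^{-tE_\lambda/2}f_\lambda,\qquad f_\lambda\in\mathcal H_\lambda .$$

We write $F=C_tf$, where $f=\sum f_\lambda$ is a formal series. For distributions $f$ this is the usual transform.

Let $d_\lambda=\dim V_\lambda$. Choose a unit $K$-fixed vector $e_\lambda$ and a unit highest weight vector $v_\lambda$ with $\langle e_\lambda,v_\lambda\rangle>0$. Inner products are linear in the first slot. Define

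$$h_\lambda(go)=d_\lambda^{1/2}\langle\pi_\lambda(g)e_\lambda,v_\lambda\rangle,\qquad \tilde f(\lambda,u)=\int_X f_\lambda(ux)\overline{h_\lambda(x)}\,dx .$$

On a sphere, $h_\lambda$ is the $L^2$-normalization of $(x_1+ix_2)^n$. The transform $\tilde f$ is a variant of those of Sherman [Sh] and Gindikin [Gi].

### New results

For $F=C_tf$ and $1\le p\le\infty$, put

$$M_p(Y)=\Omega_t(Y)^{-1/2}\|F(\,\cdot\,e^Yo)\|_{L^p(U)},\qquad N_p(\lambda)=\|\tilde f(\lambda,\cdot)\|_{L^p(U)}.$$

Implied constants may depend on $X$ and on fixed parameters such as $t$. They never depend on $F$, $\lambda$ or $Y$.

**Theorem A.** *Fix $t>0$. For every holomorphic $F=C_tf$, every $1\le p\le\infty$ and every $Y\in\mathfrak a_+$,*

$$\sup_{\lambda\in\Lambda^+} e^{-t|\lambda-Y/t|^2}N_p(\lambda)\ \lesssim\ M_p(Y)\ \lesssim\ \sum_{\lambda\in\Lambda^+} e^{-t|\lambda-Y/t|^2/4}N_p(\lambda).\tag{2}$$

*Let $w>0$ be continuous on $\mathfrak a_+$, with $w(Y)\le Ce^{C|Y-Y'|}w(Y')$ for some $C$ and all $Y,Y'$. Then, for $1\le q\le\infty$,*

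$$\|w(Y/t)M_p(Y)\|_{L^q(\mathfrak a_+)}\asymp\|w(\lambda)N_p(\lambda)\|_{\ell^q(\Lambda^+)}.\tag{3}$$

**Corollary.**

1. *For each real $s$, we have $|F(ue^Yo)|^2=O\big(\Omega_t(Y)(1+|Y|)^{-2s}\big)$ if and only if $N_\infty(\lambda)=O\big((1+|\lambda|)^{-s}\big)$.*
2. *The series $f$ is a Gevrey function of order $m\ge1$ (real analytic if $m=1$) if and only if $|F(ue^Yo)|^2=O\big(\Omega_t(Y)e^{-c|Y|^{1/m}}\big)$ for some $c>0$.*
3. *For every real $s$,*
$$\|f\|_{H^s}^2\asymp\int_{\mathfrak p}\int_U|F(ue^Yo)|^2(1+|Y|)^{2s}\,\Omega_t(Y)^{-1}\,du\,dY.$$

For a group $L$, part 1 reads as follows. Let $\tau$ range over the irreducible representations, with highest weights $\lambda_\tau$ and unit highest weight vectors $v_\tau$. Put $\hat f(\tau)=\int_L f(g)\tau(g)^*dg$. Then (1) holds for **one given** $s$ if and only if

$$\sup_{\tau}\ \sup_{x,y\in L}\ (1+|\lambda_\tau|)^s\sqrt{\dim\tau}\;\big|\langle\hat f(\tau)\tau(x)v_\tau,\tau(y)v_\tau\rangle\big|<\infty .$$

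Intersecting over $s$ recovers the main theorem of [HL], and taking the union recovers the theorem on distributions. Part 3 answers the question in [T2].

Let $\mathcal G^s$ be the Banach space of distributions described in part 1, with norm $\sup_\lambda(1+|\lambda|)^sN_\infty(\lambda)$. It is independent of $t$. We next compare it with the Besov spaces $B^\sigma_{p,q}$. These include $H^\sigma=B^\sigma_{2,2}$ and the Hölder–Zygmund spaces $\mathcal C^\sigma=B^\sigma_{\infty,\infty}$. Put

$$\kappa=\min_{0\ne Y\in\mathfrak a}\ \sum_{\alpha\in\Sigma^+,\ \alpha(Y)\ne0}m_\alpha,$$

$$a(p)=\begin{cases}\frac{d-r}2\big(\frac1p-\frac12\big),&p\le2,\\[2pt] \frac\kappa2\big(\frac1p-\frac12\big),&p\ge2,\end{cases}\qquad b(p)=\frac d2+\frac{d+r}2\Big(\frac12-\frac1p\Big)_+ .$$

**Theorem B.** *Let $s,\sigma\in\mathbb R$ and $1\le p,q\le\infty$.*

1. *$B^\sigma_{p,q}\subset\mathcal G^s$ if and only if $\sigma\ge s+a(p)$.*
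2. *$\mathcal G^s\subset B^\sigma_{p,q}$ if and only if either $\sigma<s-b(p)$, or $\sigma=s-b(p)$ and $q=\infty$.*

In particular,

$$\mathcal C^{\,s-\kappa/4}\subset\mathcal G^s\subset\mathcal C^{\,s-(3d+r)/4},$$

and both exponents are optimal. The route through $L^2$ Sobolev spaces gives at best $\mathcal C^{s+\varepsilon}\subset\mathcal G^s\subset\mathcal C^{s-d-\varepsilon}$.

Finally, consider the best pointwise bound for $L^2$ data:

$$k_t(Y)=\sup\Big\{|C_tf(e^Yo)|^2:\int_X|f|^2d\mathrm{vol}=1\Big\}.$$

Identify $X_{\mathbb C}$ with $T^*X=U\times_K\mathfrak p$. Let $\nu_t(Y)\,dY$ be the heat kernel measure of $e^{t\Delta}$ on the noncompact dual $X^*=\exp(\mathfrak p)o$, based at $o$ and written in the coordinates $Y\mapsto e^{2Y}o$. By Stenzel's isometry theorem [St], if $\int|f|^2d\mathrm{vol}=1$, then $|C_tf|^2\nu_t$ is a probability density with respect to Liouville measure.

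**Theorem C.** *For every $T>0$, the ratio*

$$\mathcal R_t(Y)=\frac{k_t(Y)}{(4\pi t)^{-d/2}\,\Omega_t(Y)}$$

*lies between two positive constants for $0<t\le T$ and $Y\in\mathfrak p$. As $t\to0$, uniformly on all of $\mathfrak p$,*

$$\mathcal R_t(Y)\to1\qquad\text{and}\qquad(2\pi t)^d\,k_t(Y)\nu_t(Y)\to1 .$$

Thus every phase space density is at most $(1+o(1))(2\pi t)^{-d}$, and this is asymptotically optimal at every point. This solves Hall's problem.

## 2. Standard facts

For $Y\in\mathfrak a_+$, put

$$D(Y)=\prod_{\alpha\in\Sigma^+}(1+\alpha(Y))^{m_\alpha},\qquad\delta(Y)=\min_{\alpha\in\Sigma^+}\alpha(Y).$$

Directly from the definitions, for fixed $c>0$,

$$D(cY)\asymp D(Y),\qquad D(Y)\lesssim D(Y')(1+|Y-Y'|)^d,\qquad \Phi(Y)\asymp D(Y)^{1/2}e^{-2\rho(Y)}.\tag{4}$$

We use the following classical results; see [He, Chs. IV–V] and [Ta].

**Cartan–Helgason theorem.** We have $\Lambda^+=\Lambda\cap\mathfrak a_+$ for a full lattice $\Lambda\subset\mathfrak a$. This lattice contains $2\Sigma^+$, and $\langle\Lambda,\alpha\rangle\subset|\alpha|^2\mathbb Z$ for every root $\alpha$. Hence $\mathfrak a_+$ is a rational cone, and $\Lambda^+$ is a finitely generated monoid.

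Every $\mathfrak a$-weight of $V_\lambda$ has norm at most $|\lambda|$ and equals $\lambda$ minus a sum of simple roots. The weight spaces are orthogonal, and the one of weight $\lambda$ is $\mathbb Cv_\lambda$.

**Harish-Chandra's formula.** Let $G=K_0AN$ be the connected subgroup of $U_{\mathbb C}$ with Lie algebra $\mathfrak k+\mathfrak p$, and write $g\in K_0e^{H(g)}N$. On the opposite group $\bar N$, normalize $d\mu=e^{-2\rho(H(\bar n))}d\bar n$ to have mass one. For $Y\in\mathfrak a_+$, define

$$Q_\lambda(Y)=e^{-2\lambda(Y)}\|\pi_\lambda(e^Y)e_\lambda\|^2,\qquad\gamma(Y)=\int_{\bar N}e^{-\langle Y,H(\bar n)\rangle}d\mu .$$

Then

$$Q_\lambda(Y)=\int_{\bar N}e^{\langle\lambda,\,H(e^{2Y}\bar ne^{-2Y})-H(\bar n)\rangle}d\mu,\qquad\langle e_\lambda,v_\lambda\rangle^2=\gamma(\lambda).\tag{5}$$

**The Weyl and Gindikin–Karpelevich product formulas.** Together with Stirling's formula, these give

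$$d_\lambda\asymp D(\lambda),\qquad\gamma(Y)\asymp D(Y)^{-1/2},\qquad h_\lambda(o)=(d_\lambda\gamma(\lambda))^{1/2}\asymp D(\lambda)^{1/4}.\tag{6}$$

They also show that

$$d_\lambda\gamma(\lambda)D(\lambda)^{-1/2}\ \text{ has a finite positive limit as }\delta(\lambda)\to\infty.\tag{7}$$

## 3. Two lemmas

The first lemma estimates spherical functions with no loss when $\lambda$ is near a fixed multiple of $Y$. It is uniform up to the walls of the chamber.

**Lemma 1.** *For fixed $c>0$ and all $\lambda\in\Lambda^+$, $Y\in\mathfrak a_+$,*

$$\gamma(\lambda)\le Q_\lambda(Y)\lesssim D(\lambda)^{-1/2}(1+|\lambda-cY|)^d .$$

*Proof.* The lower bound follows by projecting $\pi_\lambda(e^Y)e_\lambda$ onto $v_\lambda$.

Let $\alpha_j$ be the simple roots. Choose nonzero $\omega_j\in\Lambda^+$ in the span of the roots, with $\omega_j\perp\alpha_i$ for $i\ne j$. Write $\lambda=\lambda_0+\sum n_j\omega_j$, where the $n_j\ge0$ are real and $\lambda_0$ is orthogonal to the roots. The component $\lambda_0$ does not affect (5). Set

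$$x_j(\bar n)=e^{2\omega_j(H(\bar n))}=\|\pi_{\omega_j}(\bar n)v_{\omega_j}\|^2\ge1,\qquad y_j=\frac{x_j(e^{2Y}\bar ne^{-2Y})}{x_j(\bar n)} .$$

Then $Q_\lambda(Y)=\int\prod_jy_j^{n_j/2}\,d\mu$.

If $\omega_j-\beta$ is a weight of $V_{\omega_j}$ and $\beta\neq0$, then $\beta$ involves $\alpha_j$. Otherwise $\beta\perp\omega_j$, and so $|\omega_j-\beta|>|\omega_j|$. Since $\pi_{\omega_j}(\bar n)v_{\omega_j}$ equals $v_{\omega_j}$ plus vectors of lower weight, it follows that

$$x_j(e^{2Y}\bar ne^{-2Y})\le1+e^{-4\alpha_j(Y)}(x_j(\bar n)-1).$$

Hence $y_j\le1$ for every $j$. For $j\in I:=\{j:\alpha_j(Y)\ge1\}$ we obtain

$$y_j\le\tfrac12(1+x_j^{-1})\le\max\big(x_j^{-1/4},\tfrac34\big).$$

The last step uses $(1+z)/2\le z^{1/4}$ on $[\frac12,1]$, which follows from concavity.

Thus $y_j^{n_j/2}\le x_j^{-n_j/8}+(3/4)^{n_j/2}$ for $j\in I$. Expand the product and write $\lambda_S=\sum_{j\in S}n_j\omega_j$. This gives

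$$Q_\lambda(Y)\le\sum_{S\subset I}\gamma(\lambda_S/4)\prod_{j\in I\setminus S}(3/4)^{n_j/2}.$$

Since $D(\lambda)=D(\lambda-\lambda_0)$, estimates (4) and (6) give

$$\gamma(\lambda_S/4)\lesssim D(\lambda)^{-1/2}\Big(1+\sum_{j\notin S}n_j\Big)^d .$$

The exponential factors absorb the contribution of the indices in $I\setminus S$. For $j\notin I$ we have $\alpha_j(Y)<1$, so $n_j\lesssim\alpha_j(\lambda)\lesssim1+|\lambda-cY|$. ∎

Put $\zeta_\lambda(u)=\langle\pi_\lambda(u)v_\lambda,v_\lambda\rangle$. The next lemma converts $L^2$ estimates into $L^1$ estimates by halving the highest weight.

**Lemma 2.** *For fixed $t>0$ and all $\lambda\in\Lambda^+$, $Y\in\mathfrak a_+$, $1\le p\le\infty$,*

$$d_\lambda\|\zeta_\lambda\|_{L^1(U)}\lesssim1,\tag{8}$$

$$d_\lambda\int_U|h_\lambda(ue^Yo)|\,du\lesssim D(\lambda)^{1/4}e^{\lambda(Y)}(1+|\lambda-Y/t|)^d,\tag{9}$$

$$\|h_\lambda\|_{L^p(X)}\lesssim D(\lambda)^{\frac14-\frac1{2p}}.\tag{10}$$

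*Proof.* Express $\lambda$ in a fixed finite generating set of $\Lambda^+$, and split each coefficient as evenly as possible. This gives $\lambda=\lambda'+\lambda''$, with $\lambda',\lambda''\in\Lambda^+$ at bounded distance from $\lambda/2$. In particular, $D(\lambda')\asymp D(\lambda'')\asymp D(\lambda)$.

The vector $v_{\lambda'}\otimes v_{\lambda''}$ is a unit highest weight vector of weight $\lambda$, so $\zeta_\lambda=\zeta_{\lambda'}\zeta_{\lambda''}$. Cauchy–Schwarz and Schur orthogonality give $\|\zeta_\lambda\|_1\le(d_{\lambda'}d_{\lambda''})^{-1/2}$. This proves (8).

Put $\psi_\lambda=h_\lambda/h_\lambda(o)$. Since $\pi_\lambda(\bar n)^*v_\lambda=v_\lambda$, we have $\psi_\lambda(\bar ne^Zo)=e^{\lambda(Z)}$ for $Z\in\mathfrak a$. The set $\bar NAo=X^*$ is totally real of maximal dimension in the connected manifold $X_{\mathbb C}$. Hence $\psi_\lambda$ is multiplicative in $\lambda$ on all of $X_{\mathbb C}$. By (6),

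$$|h_\lambda|\lesssim D(\lambda)^{-1/4}|h_{\lambda'}h_{\lambda''}|.\tag{11}$$

Schur orthogonality gives $\int_U|h_{\lambda'}(ue^Yo)|^2du=e^{2\lambda'(Y)}Q_{\lambda'}(Y)$, and likewise for $\lambda''$. Now (9) follows from (11), Cauchy–Schwarz, and Lemma 1 with $c=1/(2t)$.

Since $\|h_{\lambda'}\|_2=\|h_{\lambda''}\|_2=1$, estimate (11) also gives (10) for $p=1$. On $X$ we have $|\psi_\lambda|^n=|\psi_{n\lambda}|\le\gamma(n\lambda)^{-1/2}$, which grows at most polynomially in $n$. Thus $|\psi_\lambda|\le1$, which gives (10) for $p=\infty$. Hölder's inequality gives the other cases. ∎

## 4. Proof of Theorem A and the Corollary

Write $f_\lambda(go)=d_\lambda^{1/2}\langle\pi_\lambda(g)e_\lambda,\xi_\lambda\rangle$ with $\xi_\lambda\in V_\lambda$. Schur orthogonality gives $\tilde f(\lambda,u)=\langle\pi_\lambda(u)v_\lambda,\xi_\lambda\rangle$. Therefore

$$N_\infty(\lambda)\le\|f_\lambda\|_2=d_\lambda^{1/2}N_2(\lambda)\le d_\lambda^{1/2}N_\infty(\lambda).\tag{12}$$

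Schur orthogonality also gives the two identities

$$d_\lambda\int_UF(uu'e^Yo)\overline{\zeta_\lambda(u')}\,du'=h_\lambda(o)\,e^{\lambda(Y)-tE_\lambda/2}\,\tilde f(\lambda,u),$$

$$f_\lambda(ue^Yo)=d_\lambda\int_U\tilde f(\lambda,u')\,h_\lambda(u'^{-1}ue^Yo)\,du'.$$

For the first, integrate the expansion of $F$ term by term and use $\langle\pi_\lambda(e^Y)e_\lambda,v_\lambda\rangle=e^{\lambda(Y)}\langle e_\lambda,v_\lambda\rangle$.

Put

$$W(\lambda,Y)=\Omega_t(Y)^{-1/2}D(\lambda)^{1/4}e^{\lambda(Y)-tE_\lambda/2}.$$

Apply Young's inequality on $U$ to the two identities, using (8) and (9) respectively. We obtain

$$\sup_\lambda W(\lambda,Y)N_p(\lambda)\lesssim M_p(Y)\lesssim\sum_\lambda W(\lambda,Y)(1+|\lambda-Y/t|)^dN_p(\lambda).$$

Completing the square gives

$$2\lambda(Y)-tE_\lambda=\frac{|Y|^2}t-2\rho(Y)+t|\rho|^2-t\,|\lambda+\rho-Y/t|^2.\tag{13}$$

Hence, by (4),

$$W(\lambda,Y)\asymp\Big(\frac{D(\lambda)}{D(Y/t)}\Big)^{1/4}e^{-t|\lambda+\rho-Y/t|^2/2}.$$

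The first factor and its reciprocal are bounded by a polynomial in $|\lambda-Y/t|$. The polynomial factors and the shift by $\rho$ are absorbed by changing the Gaussian coefficient from $t/2$ to $t$ in the lower bound, and to $t/4$ in the upper bound. This proves (2).

The hypothesis on $w$ now gives

$$w(Y/t)M_p(Y)\lesssim\sum_\lambda e^{-t|\lambda-Y/t|^2/8}\,w(\lambda)N_p(\lambda).$$

This Gaussian kernel has uniformly bounded sums in $\lambda$ and integrals in $Y$. Schur's test gives one inequality in (3).

For the other, let $B=\{Y\in\mathfrak a_+:|Y|\le1\}$. By (2),

$$w(\lambda)N_p(\lambda)\lesssim w(Y/t)M_p(Y)\qquad(Y\in t\lambda+B).$$

The sets $t\lambda+B$ lie in $\mathfrak a_+$, have the same positive measure, and have bounded overlap. This proves (3). ∎

*Proof of the Corollary.* Part 1 is (3) with $p=q=\infty$ and $w=(1+|\cdot|)^s$. By (12), the condition for all $s$ characterizes smooth functions, and the condition for some $s$ characterizes distributions.

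A function is Gevrey of order $m$ exactly when $\|f_\lambda\|_2=O(e^{-c|\lambda|^{1/m}})$ for some $c>0$ [DR]. So part 2 follows from (12) and (3), with $w=e^{c|\cdot|^{1/m}}$.

For part 3, note that (3) remains valid if $dY$ is multiplied by $D(Y)^{-1}\prod\alpha(Y)^{m_\alpha}$. Indeed, this factor is at most one, and its integral over $t\lambda+B$ is at least its integral over $B$. Take $p=q=2$ and $w=D^{1/2}(1+|\cdot|)^s$. Then use (12) and polar coordinates on $\mathfrak p$, whose density is a constant times $\prod\alpha(Y)^{m_\alpha}$. ∎

## 5. Proof of Theorem B

Choose a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $S_0=\chi(\sqrt{-\Delta})$ and, for $k\ge1$,

$$S_k=\chi(2^{-k}\sqrt{-\Delta})-\chi(2^{1-k}\sqrt{-\Delta}).$$

The $B^\sigma_{p,q}$ norm of $f$ is the $\ell^q$ norm of $2^{k\sigma}\|S_kf\|_p$. Note that $1+\sqrt{E_\lambda}\asymp1+|\lambda|$. We write $p'$ for the conjugate exponent.

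### Part 1

Only boundedly many $S_k$ are nonzero on $\mathcal H_\lambda$. Hölder's inequality and (10) for $p'$ therefore give

$$N_\infty(\lambda)\lesssim(1+|\lambda|)^{-\sigma}D(\lambda)^{\frac1{2p}-\frac14}\|f\|_{B^\sigma_{p,q}}.$$

So the inclusion holds if

$$\sup_\lambda\,(1+|\lambda|)^{s-\sigma}D(\lambda)^{\frac1{2p}-\frac14}<\infty.\tag{14}$$

Conversely, an inclusion is continuous by the closed graph theorem. Test it on $h_\lambda$, for which $N_\infty(\lambda)=1$. By (10), this gives (14).

It remains to observe that

$$(1+|\lambda|)^\kappa\lesssim D(\lambda)\lesssim(1+|\lambda|)^{d-r}.$$

The lower bound follows by compactness: near each unit vector, roots of total multiplicity at least $\kappa$ stay away from zero. Both orders are attained along rays in $\Lambda^+$, because all faces of $\mathfrak a_+$ are rational. Thus (14) is equivalent to $\sigma\ge s+a(p)$.

### Part 2: sufficiency

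Let $\|f\|_{\mathcal G^s}\le1$ and $R=2^k$. The block $S_kf$ involves $O(R^r)$ weights, each with $D(\lambda)\lesssim R^{d-r}$. By (12) and orthogonality,

$$\|S_kf\|_2\lesssim R^{d/2-s}.$$

The second identity of §4, with $Y=0$, and (10) give

$$\|f_\lambda\|_\infty\le d_\lambda\|h_\lambda\|_1N_\infty(\lambda)\lesssim D(\lambda)^{3/4}N_\infty(\lambda).$$

Summing gives $\|S_kf\|_\infty\lesssim R^{(3d+r)/4-s}$. Hölder's inequality now yields $\|S_kf\|_p\lesssim R^{b(p)-s}$ for all $p$. Hence $\mathcal G^s\subset B^{s-b(p)}_{p,\infty}$, which implies all the asserted inclusions.

### Part 2: necessity

Put $\Lambda_R=\{\lambda\in\Lambda^+:R<\sqrt{E_\lambda}<2R\}$. For each large $R$ we construct $f^R\in\bigoplus_{\lambda\in\Lambda_R}\mathcal H_\lambda$ such that, uniformly in $R$,

$$\|f^R\|_{\mathcal G^0}\lesssim1,\qquad\|f^R\|_p\gtrsim R^{b(p)}.\tag{15}$$

We use duality and a uniformly bounded projection, in the spirit of Ryll and Wojtaszczyk [RW]. Given $0\ne g\in\bigoplus_{\Lambda_R}\mathcal H_\lambda$, set

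$$f^R(x)=\sum_{\lambda\in\Lambda_R}d_\lambda\int_U\operatorname{sgn}\big(\tilde g(\lambda,u)\big)\,h_\lambda(u^{-1}x)\,du,$$

where $\operatorname{sgn}z=z/|z|$ and $\operatorname{sgn}0=0$. For $\lambda\in\Lambda_R$, the transform of $f^R$ at $(\lambda,u')$ is

$$d_\lambda\int_U\operatorname{sgn}\big(\tilde g(\lambda,u)\big)\,\zeta_\lambda(u^{-1}u')\,du .$$

So (8) gives the first bound in (15). Moreover,

$$\langle f^R,g\rangle=\mathcal L(g):=\sum_\lambda d_\lambda\|\tilde g(\lambda,\cdot)\|_1,\qquad\text{hence}\qquad\|f^R\|_p\ge\frac{\mathcal L(g)}{\|g\|_{p'}}.\tag{16}$$

We choose $g$ at random. Fix a nonzero $\eta\in C_c^\infty(1,2)$ with $\eta\ge0$, and let $P_R(x,y)$ be the kernel of $\eta(\sqrt{-\Delta}/R)$. The standard multiplier estimate [BGT, Cor. 2.2] gives

$$\|P_R(\cdot,y)\|_m\lesssim R^{d(1-1/m)}\qquad(1\le m\le\infty).$$

Take $n\ge R^{(d-r)/2}$ uniformly distributed points $x_i\in X$ and uniform signs $\varepsilon_i$, all independent. Put $g=\sum_{i=1}^n\varepsilon_iP_R(\cdot,x_i)$. Then

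$$\tilde g(\lambda,u)=\eta(\sqrt{E_\lambda}/R)\,Z,\qquad Z=\sum_i\varepsilon_i\overline{h_\lambda(u^{-1}x_i)}.$$

For $\lambda\in\Lambda_R$ we have $\mathbb E|Z|^2=n$. By (10), we also have $\mathbb E|Z|^4\le n\|h_\lambda\|_4^4+3n^2\lesssim n^2$. Hölder's inequality gives $\mathbb E|Z|\gtrsim n^{1/2}$. By Weyl's law,

$$\mathbb E\,\mathcal L(g)\gtrsim n^{1/2}R^d .$$

*The case $p\ge2$.* Take $n=\lceil R^{(d-r)/2}\rceil$. Since $p'\le2$, we have $\mathbb E|\sum\varepsilon_iz_i|^{p'}\le\sum|z_i|^{p'}$ for complex numbers $z_i$. Therefore $\mathbb E\|g\|_{p'}\lesssim n^{1/p'}R^{d/p}$. For some outcome, the ratio in (16) is then at least a constant times

$$n^{1/p-1/2}R^{d-d/p}\asymp R^{b(p)}.$$

*The case $p<2$.* Take $n=\lceil R^d\rceil$. Then

$$\mathbb E\|g\|_4^4\lesssim nR^{3d}+n^2R^{2d}\lesssim n^2R^{2d}.$$

For some outcome, (16) gives $\|f^R\|_{4/3}\gtrsim R^{d/2}$. By (12), we also have $\|f^R\|_2\lesssim R^{d/2}$. Since $\|f^R\|_{4/3}^2\le\|f^R\|_1\|f^R\|_2$, we conclude that $\|f^R\|_p\ge\|f^R\|_1\gtrsim R^{d/2}$. This proves (15).

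Finally, put $R_m=2^{10m}$ and $f=\sum_{m\ge m_0}R_m^{-s}f^{R_m}$. The summands have disjoint spectra, so $f\in\mathcal G^s$. Also $(S_{10m}+S_{10m+1})f=R_m^{-s}f^{R_m}$. Hence

$$\limsup_{k\to\infty}2^{k(s-b(p))}\|S_kf\|_p>0 .$$

This excludes every remaining inclusion. ∎

## 6. Proof of Theorem C

Put $\varphi_\lambda(Z)=\langle\pi_\lambda(e^Z)e_\lambda,e_\lambda\rangle>0$ for $Z\in\mathfrak p$. Summing over an orthonormal basis of each $\mathcal H_\lambda$ gives

$$k_t(Y)=\frac1{\operatorname{vol}X}\sum_\lambda d_\lambda e^{-tE_\lambda}\varphi_\lambda(2Y).$$

If there are no roots, $X$ is a flat torus and the theorem follows from Poisson summation. Assume from now on that there are roots.

**Step 1: a fixed time $T$.** By (13), for $Y\in\mathfrak a_+$,

$$\mathcal R_T(Y)=\frac{(4\pi T)^{d/2}e^{T|\rho|^2}}{\operatorname{vol}X}\sum_{\lambda\in\Lambda^+}\frac{d_\lambda Q_\lambda(Y)}{\Phi(Y)e^{2\rho(Y)}}\,e^{-T|\lambda+\rho-Y/T|^2}.\tag{17}$$

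By Lemma 1, (4) and (6), the fraction inside the sum and its reciprocal are $O\big((1+|\lambda-Y/T|)^{2d}\big)$. Every point of $\mathfrak a_+$ is at bounded distance from $\Lambda^+$. Hence $\mathcal R_T\asymp1$.

Now let $\delta(Y)\to\infty$ with $|\lambda-Y/T|$ bounded. Decompose $e_\lambda$ into weight vectors, and apply Lemma 1 at $Y/2$ with $c=2/T$. This gives

$$0\le Q_\lambda(Y)-\gamma(\lambda)\le e^{-\delta(Y)}Q_\lambda(Y/2)\lesssim e^{-\delta(Y)}\gamma(\lambda).$$

We also have $\Phi(Y)e^{2\rho(Y)}\sim2^{d-r}D(Y)^{1/2}$ and $D(\lambda)/D(Y)\to T^{-(d-r)}$. By (7), the fraction inside the sum tends to $T^{-(d-r)/2}$ times a positive constant independent of $T$.

The tails of (17) are uniformly small. All points of $\Lambda$ within a fixed distance of $Y/T$ eventually lie in $\Lambda^+$. Therefore, as $\delta(Y)\to\infty$,

$$\mathcal R_T(Y)=A_0e^{T|\rho|^2}\,T^{r/2}\sum_{\lambda\in\Lambda}e^{-T|\lambda+\rho-Y/T|^2}+o(1),$$

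with $A_0>0$ independent of $T$. By Poisson summation, the main term tends to a constant $A>0$ as $T\to0$, uniformly in $Y$. Thus

$$\epsilon(T):=\limsup_{\delta(Y)\to\infty}|\mathcal R_T(Y)-A|\longrightarrow0\qquad(T\to0).\tag{18}$$

**Step 2: a bounded potential.** We compare with a Euclidean heat equation, in the spirit of [HS]. Let

$$J(Z)=\prod_{\alpha\in\Sigma^+}\Big(\frac{\sinh\alpha(Z)}{\alpha(Z)}\Big)^{m_\alpha}$$

be the Jacobian of the exponential map of $X^*$. Thus $\Phi(Y)=J(2Y)^{-1/2}$. On smooth $K$-invariant functions, we have the identity [He, Ch. II, §3]

$$J^{1/2}\Delta_{X^*}\varphi=(\Delta_{\mathfrak p}-V)(J^{1/2}\varphi),\qquad V=J^{-1/2}\Delta_{\mathfrak p}J^{1/2}.\tag{19}$$

The potential $V$ is bounded. To see this, put $\ell=\frac12\log J$ on $\mathfrak a$. This function has bounded gradient and Hessian, and

$$V(Z)=\Delta_{\mathfrak a}\ell(Z)+|\nabla\ell(Z)|^2+\sum_{\alpha\in\Sigma^+}m_\alpha\frac{\langle\alpha,\nabla\ell(Z)\rangle}{\alpha(Z)} .$$

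By Weyl invariance, $\langle\alpha,\nabla\ell\rangle$ vanishes on $\ker\alpha$. So the Hessian bound controls each quotient. Put $V_0=\sup|V|$.

**Step 3: passing to smaller times.** Let $B_s$ be Brownian motion on $\mathfrak p$ with generator $\Delta_{\mathfrak p}$. We have $\Delta_{X^*}\varphi_\lambda=E_\lambda\varphi_\lambda$, and $J^{1/2}\varphi_\lambda$ grows at most exponentially. By (19) and Itô's formula,

$$e^{-sE_\lambda-\int_0^sV(B_{s'})ds'}\,(J^{1/2}\varphi_\lambda)(B_s)$$

is a martingale.

Put $\Gamma_t(Z)=(4\pi t)^{-d/2}e^{|Z|^2/4t}$, so that $J(Z)^{1/2}k_t(Z/2)=\Gamma_t(Z)\mathcal R_t(Z/2)$. Take expectations at time $T-t$, multiply by $d_\lambda e^{-tE_\lambda}$, and sum the positive terms. For $0<t<T$ this gives

$$\Gamma_t(Z)\mathcal R_t(Z/2)=\mathbb E_Z\Big[e^{-\int_0^{T-t}V(B_s)ds}\,\Gamma_T(B_{T-t})\,\mathcal R_T(B_{T-t}/2)\Big].$$

Multiply the density of $B_{T-t}$ by $\Gamma_T(\cdot)/\Gamma_t(Z)$ and complete the square. The result is the probability density of a Gaussian vector $Z'$ with mean $TZ/t$ and covariance $\frac{2T(T-t)}t\,\mathrm{Id}$. Hence

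$$e^{-V_0T}\,\mathbb E\,\mathcal R_T(Z'/2)\le\mathcal R_t(Z/2)\le e^{V_0T}\,\mathbb E\,\mathcal R_T(Z'/2).\tag{20}$$

Together with Step 1, this proves the two-sided bound for $0<t\le T$.

**Step 4: the limit.** For fixed $T$ and $C$, we claim that

$$\sup_Z\mathbb P\big(\delta(Z')\le C\big)\to0\qquad(t\to0).$$

By Chevalley's restriction theorem, $\prod_{\alpha\in\Sigma^+}\alpha^2$ extends to a nonzero homogeneous invariant polynomial on $\mathfrak p$. The set $\{\delta\le C\}$ lies at bounded distance from the zero cone of this polynomial.

The $\varepsilon$-neighbourhood of a proper real algebraic set meets every unit ball in volume $O(\varepsilon)$, uniformly in the ball [Wo]. Summing over unit cubes shows that this neighbourhood has measure $O(\varepsilon)$ under every translate of the standard Gaussian. Rescaling $Z'$ by its standard deviation, which tends to infinity, proves the claim.

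Since $\mathcal R_T$ is bounded, the claim and (20) give

$$e^{-V_0T}(A-\epsilon(T))\le\liminf_{t\to0}\,\inf_{\mathfrak p}\mathcal R_t\le\limsup_{t\to0}\,\sup_{\mathfrak p}\mathcal R_t\le e^{V_0T}(A+\epsilon(T)).$$

Let $T\to0$ and use (18). We find that $\mathcal R_t\to A$ uniformly. The usual heat trace asymptotic $k_t(0)\sim(4\pi t)^{-d/2}$ shows that $A=1$.

**Step 5: the density $\nu_t$.** Multiplication by $J^{1/2}$ is unitary from $L^2(X^*)^K$ to $L^2(\mathfrak p)^K$. Smooth compactly supported invariant functions form a core for both operators in (19). So this unitary intertwines their semigroups.

Apply the semigroups to nonnegative invariant test functions and evaluate at the origin. The Feynman–Kac formula and the substitution $Z=2Y$ give

$$e^{-V_0t}\le(\pi t)^{d/2}\,\Omega_t(Y)\,\nu_t(Y)\le e^{V_0t}.$$

Hence $(2\pi t)^dk_t\nu_t$ lies between $e^{-V_0t}\mathcal R_t$ and $e^{V_0t}\mathcal R_t$. It therefore tends uniformly to $1$. ∎
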